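# Locally 4-arc transitive graphs of local characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bon constructed a locally 5-arc transitive graph of pushing up type for every power $q$ of 3. We prove a converse: we determine, up to isomorphism, the vertex stabilizer amalgams of all locally 4-arc transitive graphs of pushing up type whose larger valency exceeds 4. We also prove two statements that he expected to hold. First, his groups are the full automorphism groups of his graphs. Second, a locally 4-arc transitive amalgam of local characteristic $p$ that is not of pushing up type is a weak $(B,N)$-pair.

## 1. Introduction

A *$G$-graph* is a connected graph $\Delta$ with a group $G\le \operatorname{Aut}\Delta$. **Throughout, all valencies are at least 3 and all vertex stabilizers are finite.** The graph is *locally $s$-arc transitive* if each $G_z$ is transitive on the $s$-arcs starting at $z$. Its *amalgam* is $(G_x,G_y;G_{xy})$, where $xy$ is an edge.

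Let $G_z^{[i]}$ be the pointwise stabilizer of the ball of radius $i$ about $z$, and put $Q_z=O_p(G_z^{[1]})$. The graph has *local characteristic $p$* if $C_{G_z}(Q_z)\le Q_z$ for all $z$. It is of *pushing up type* with respect to $(x,y)$ if also $Q_x\le Q_y$.

### Previous results

The following results are surveyed in [1, §1].

* For $s\ge6$, the amalgam is a weak $(B,N)$-pair (van Bon and Stellmacher [4]). These were classified by Delgado and Stellmacher [6].
* For $s\geq4$, van Bon [2] determined the amalgams that are not of local characteristic $p$.
* For $s\ge4$ and pushing up type, van Bon and Parker [3] proved (R1) below. In particular $|\Delta(x)|=q+1$ for a power $q$ of $p$. For $q=3$, four amalgams are possible.
* The known examples of pushing up type with $q>3$ are a family with $|Q_y|=q^3$, an amalgam in $\operatorname{Aut}(He)$, and those of [1]. The main theorem of [1] constructs, for each $q=3^a$, a finite graph with valencies $q+1$ and $q$ and with $G_x\cong q^3{:}\Gamma L_2(q)$.

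Van Beek [5] classified related amalgams in which both groups $G_z/O_p(G_z)$ have a strongly $p$-embedded subgroup. That hypothesis is not available here.

The paper [1] describes the classification for pushing up type as in progress. It states Theorem C below, and the last sentence of Theorem B, as expectations. I know of no earlier solution of these three problems.

### New results

The amalgams $\mathcal A(q,J,F)$ and $\mathcal H$ are defined in §3.1.

**Theorem A.** *Let $\Delta$ be a locally 4-arc transitive $G$-graph of pushing up type with respect to $(x,y)$ and $p$. Put $q=|\Delta(x)|-1$. Then $q$ is odd, and either $|\Delta(y)|=q\not\equiv1\pmod 3$, or $q=7$ and $|\Delta(y)|=3$.*

*If $q>3$, the amalgam is isomorphic to $\mathcal H$ or to some $\mathcal A(q,J,F)$. Here $J\le\Gamma L_1(q)$ is transitive on $\mathbb F_q^*$, and one of the following holds:*

1. *$F=0$;*
2. *$p=3$ and $F=\mathbb F_q$;*
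3. *$q=9$, $J\cong Q_8$ and $|F|=3$.*

*Each of these amalgams occurs in a finite graph that is locally 5-arc but not locally 6-arc transitive. Moreover, $\mathcal A(q,J,F)\cong\mathcal A(q,J',F')$ if and only if $J$ and $J'$ are conjugate in $\Gamma L_1(q)$ and $|F|=|F'|$.*

**Theorem B.** *Let $\Delta$ and $G$ be as in Theorem A, with $q=3$ allowed. Let $G\le \hat G\le\operatorname{Aut}\Delta$, where $\hat G$ has finite vertex stabilizers. Then $\Delta$ is of pushing up type as a $\hat G$-graph. The graphs of [1, Theorem 1.1] satisfy $\operatorname{Aut}\Delta=G$.*

A *rank one group* will mean $(P)SL_2(q)$, $(P)SU_3(q)$, $Sz(q)$ or $Ree(q)$ in characteristic $p$, including the solvable cases.

**Theorem C.** *Let $\Delta$ be a locally 4-arc transitive $G$-graph of local characteristic $p$ that is not of pushing up type. Then its amalgam is a weak $(B,N)$-pair. Specifically, for $z\in\{x,y\}$ there is $G_z^*\trianglelefteq G_z$ containing $Q_z=O_p(G_z)$ such that:*

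* *$G_z=G_z^*G_{xy}$;*
* *$G_z^*/Q_z$ is a rank one group;*
* *$G_z^*\cap G_{xy}$ is the normalizer in $G_z^*$ of a Sylow $p$-subgroup.*

The point-line incidence graph of $PG(3,q)$ shows that 4 cannot be replaced by 3 in Theorem C. Together with [2] and the known case $q=3$, Theorems A and C extend the classification in [4] from $s\ge6$ to $s\ge4$.

## 2. Preliminaries

For Theorems A and C we replace $G$ by $G_x*_{G_{xy}}G_y$ and $\Delta$ by its tree. This changes neither the amalgam nor local $s$-arc transitivity. We use three basic facts.

* **(F1)** A subgroup of $G_{xy}$ that is normal in both $G_x$ and $G_y$ is trivial.
* **(F2)** $G_z$ is 2-transitive on $\Delta(z)$.
* **(F3)** For every 2-arc $(u,v,w)$, the group $G_{uvw}$ is transitive on $(\Delta(u)\setminus v)\times(\Delta(w)\setminus v)$.

We quote the following results.

**(R1)** [3, Theorem 1.1]. Under the hypothesis of Theorem A, $Q_x$ is elementary abelian and $q$ is a power of $p$. Also $PSL_2(q)\le G_x^{\Delta(x)}\le P\Gamma L_2(q)$, acting on the projective line.

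**(R2)** (The rank one case of the FF-module theorem [9].) Let $L$ be $(P)SL_2(q)$ or a nonsolvable rank one group. Let $W$ be a finite $\mathbb F_pL$-module with $[W,O^p(L)]\ne0$, and let $A\neq1$ be an elementary abelian $p$-subgroup of $L$. Then $|W:C_W(A)|\ge|A|$. If equality holds, then $L\cong SL_2(q)$, $|A|=q$, and $W$ has exactly one nontrivial composition factor, which is natural.

**(R3)** (From the classification of 2-transitive groups [7].) Suppose a point stabilizer in a finite 2-transitive group has a nontrivial normal $p$-subgroup. Then the group is affine, or its socle is $PSL_n(q)$, $PSU_3(q)$, $Sz(q)$ or $Ree(q)'$ in characteristic $p$, acting naturally.

**(R4)** Let a finite linear group be transitive on the nonzero vectors. Its abelian normal subgroups are cyclic and semiregular on these vectors, by Clifford's theorem. The same holds for its normal $p$-subgroups when $p$ is odd [8, Theorem II].

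We also use standard facts about groups of Lie type, including their Schur multipliers and Steinberg's tensor product theorem [10].

## 3. Proof of Theorem A

### 3.1 The amalgams

The permutations used here are van Bon's [1]. Let $k=\mathbb F_q$, with $q=p^a$ odd. Define maps of $k^2$ by
$$h(\lambda,\mu,\sigma):(u,v)\mapsto((\lambda u)^\sigma,(\mu v)^\sigma),\qquad \gamma_c:(u,v)\mapsto(u+cv,v).$$
We call the maps $h(\lambda,\mu,\sigma)$ *diagonal*. We identify the element $v\mapsto(\mu v)^\sigma$ of $\Gamma L_1(q)$ with $h(\mu^2,\mu,\sigma)$.

**The amalgam $\mathcal A(q,J,F)$.** Let $q\not\equiv1\pmod3$. Cubing is then bijective on $k$, and $\Gamma L_2(q)=SL_2(q)\rtimes\Gamma L_1(q)$. Let this group act on a third coordinate $w\in k$, with $SL_2(q)$ acting trivially and $h(\lambda,\mu,\sigma)$ acting by
$$w\mapsto((\lambda\mu)^{2/3}w)^\sigma. \tag{1}$$
Call $(J,F)$ *admissible* if:

* $J\le \Gamma L_1(q)$ is transitive on $k^*$ in its natural action;
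* $F$ is an additive subgroup of $k$ that is $J$-invariant under (1);
* $F=0$ if $p\ne3$.

Let $A$ be the group of translations $\alpha(u,v,w)$ of $k^2\times F$. Put $\Gamma=SL_2(q)J$, and let $D$ be its diagonal subgroup. Set
$$G_1=A\rtimes\Gamma,\qquad Q=A\{\gamma_c\mid c\in k\},\qquad B=Q\rtimes D.$$
The maps $\tau_d:(u,v,w)\mapsto(u+dv^2+d^{1/3}w,v,w)$ form a group $E\cong(k,+)$. They commute with every $\gamma_c$, and
$$\alpha(u,v,w)^{\tau_d}=\gamma_{2dv}\,\alpha(u+dv^2+d^{1/3}w,v,w),\qquad \tau_d^{h(\lambda,\mu,\sigma)}=\tau_{(\lambda\mu^{-2}d)^\sigma}.$$
Put $G_2=Q\rtimes ED$ and $\mathcal A(q,J,F)=(G_1,G_2;B)$.

Write $(v,c)$ for the image of $\gamma_c\alpha(0,v,0)$ in $\bar Q=Q/Z(Q)$. Let $\ell_r$ be the 1-space of $\bar Q$ with slope $c/v=r\in k\cup\{\infty\}$. Then $\tau_d$ adds $2d$ to slopes, and $h(\lambda,\mu,\sigma)$ acts by
$$(v,c)\mapsto((\mu v)^\sigma,(\lambda\mu^{-1}c)^\sigma),\qquad r\mapsto(\lambda\mu^{-2}r)^\sigma. \tag{2}$$

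**The amalgam $\mathcal H$.** Take $q=7$, $F=0$ and $\Gamma=\{g\in GL_2(7)\mid\det g=\pm1\}$. Define $A,G_1,Q,D,B$ as above. The centralizer of $h(1,-1,1)$ in $\operatorname{Aut}Q$ maps isomorphically onto $GL(\bar Q)$. In this centralizer let $D_2$ be the stabilizer of $\{\ell_0,\ell_1,\ell_{-1}\}$. It has order 36 and contains $D$ with index 3. Put $G_2=Q\rtimes D_2$ and $\mathcal H=(G_1,G_2;B)$.

**Admissible pairs.** Since $q-1$ divides $|J|$,
$$q-1\ \text{ divides }\ a\,|J\cap GL_1(q)|. \tag{3}$$
Let $p=3$ and $a\ge3$. By (3), $J\cap GL_1(q)$ contains an element whose order is a primitive prime divisor of $3^a-1$. This element is irreducible on $k$ under (1), so $F=0$ or $F=k$.

For $q=9$, the group $J$ is $C_8$, $Q_8$ or $\Gamma L_1(9)$. The first and last are irreducible under (1). The group $Q_8$ has exactly two invariant subgroups of order 3, and $\Gamma L_1(9)$ interchanges them. Thus the admissible pairs are those listed in Theorem A.

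### 3.2 Existence

Let $x,y$ be the vertices of the tree of one of these amalgams with stabilizers $G_1,G_2$. We identify $\Delta(y)$ with the set of slopes $k$, or $\{0,\pm1\}$ for $\mathcal H$. The vertex $x$ has slope 0.

The action on the tree is faithful. Indeed, $O_p$ of the kernel lies in all $G_2$-conjugates of $A$, hence in $Z(Q)$. Being normal in $G_1$, it consists of elements $\alpha(0,0,w)$. Conjugating by $\tau_1$ shows that $w=0$. Since $C_{G_1}(A)=A$, the kernel is trivial. We have $Q_x=A\le Q=Q_y$, and the graph is of pushing up type.

Let $\delta:(u,v)\mapsto(v,-u)$ and $y'=y^\delta$. Conjugation by $\delta$ interchanges $\lambda$ and $\mu$. So $D$ acts on $(\Delta(y)\setminus x)\times(\Delta(y')\setminus x)$ by
$$(r,r')\mapsto\big((\lambda\mu^{-2}r)^\sigma,(\mu\lambda^{-2}r')^\sigma\big). \tag{4}$$

This action is transitive. For $\mathcal A(q,J,F)$, the elements $h(\lambda,\lambda^{-1},1)$ are transitive on the first coordinate. The group $J$ fixes $r=1$ and acts transitively by $r'\mapsto(\mu^{-3}r')^\sigma$. For $\mathcal H$, use $h(-1,-1,1)$ and $h(1,-1,1)$.

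The group $A$ fixes each 4-arc $(x',y',x,y,x'')$. It is transitive on $\Delta(x'')\setminus y$, because $Q=AQ_{x''}$. Hence $G$ is transitive on the 5-arcs starting in the orbit of $x$. Reversing arcs gives local 5-arc transitivity.

By (4), the stabilizer of this 4-arc has order dividing $a|A|$, or $3|A|$ for $\mathcal H$. This is not divisible by $|\Delta(y)|-1$, so the graph is not locally 6-arc transitive.

Finally, $G_1*_BG_2$ is residually finite. Factoring out a suitable normal subgroup of finite index gives a finite graph with the same amalgam.

### 3.3 Classification

Assume the hypothesis of Theorem A and put $Q=Q_y$. Steps 1–4 include the case $q=3$.

**Step 1: the group $L=\langle Q^{G_x}\rangle$.** By (F1), $Q\ne Q_x$. So $Q$ induces the unipotent group of order $q$ on $\Delta(x)$. Since $[Q,G_x^{[1]}]\le Q_x$, the group $L/Q_x$ is a central extension of $PSL_2(q)$ by a $p'$-group. It is generated by $p$-elements, so it is $(P)SL_2(q)$. Moreover $Q\in \mathrm{Syl}_p(L)$.

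By (F1) and (F2), the groups $Q_w\le Q$, for $w\in\Delta(y)$, are distinct. Let $x'\in\Delta(y)\setminus x$. Then $Q_{x'}$ centralizes $Q_x\cap Q_{x'}$, whose index in $Q_x$ is $|Q_{x'}Q_x/Q_x|$. By (R2):

* $L/Q_x\cong SL_2(q)$ and $Q=Q_xQ_{x'}$;
* $Z(Q)=Q_x\cap Q_{x'}$ has index $q$ in $Q_x$;
* $Q_x$ has exactly one nontrivial $L$-composition factor, which is natural.

In particular, $C_{Q_x}(s)=Z(Q)$ for every $s\in Q\setminus Q_x$.

If $p=2$, it follows that all involutions of $Q$ lie in $Q_x\cup Q_{x'}$. This is impossible because $y$ has a third neighbour. So $p$ is odd.

The group $Q$ splits over $Q_x$. By Gaschütz's theorem, $L=Q_x\rtimes M$ with $M\cong SL_2(q)$. Let $i$ be the involution of $M$. Then $Q_x=V\times F$, where $V=[Q_x,i]$ is natural and $F=C_{Q_x}(i)$. Since $|Q_x:Z(Q)|=q$, we get $F\le Z(Q)$, and so $F=Z(L)$. Both $V$ and $F$ are normal in $G_x$.

**Step 2: the action on $\bar Q=Q/Z(Q)$.** Choose coordinates on $V$ so that $Z:=Q'=\{(u,0)\mid u\in k\}$. Let $\Gamma\le\Gamma L_2(q)$ be the group induced by $G_x$ on $V$. Let $T$ be the diagonal subgroup of $M$. Give $\bar Q$ coordinates $(v,c)$ as in §3.1.

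Commutation $\bar Q\times\bar Q\to Z$ is a nondegenerate alternating $k$-form. The scalars are the only additive endomorphisms of $\bar Q$ that are self-adjoint for this form, since such an endomorphism preserves every 1-space. So automorphisms of $Q$ act semilinearly, and we obtain
$$\rho:G_y\to\Gamma L(\bar Q).$$
An element with linear image acts on $Z$ by its determinant. We identify $w\in\Delta(y)$ with the 1-space $Q_w/Z(Q)$, so that $x=\ell_0$.

By the Frattini argument, $G_{xy}=VC_{G_{xy}}(i)$. Hence $G_{xy}$ fixes $\ell_\infty=C_Q(i)Z(Q)/Z(Q)$. By (F2), $\ell_\infty\notin\Delta(y)$. As $\ell_0\cong V/Z$ and $\ell_\infty\cong Q/Q_x$, an element inducing $h(\lambda,\mu,\sigma)$ on $V$ acts on $\bar Q$ by (2).

It follows that $\ker\rho=QC_{G_x}(V)$. Thus $O^p(\ker\rho)=O^p(C_{G_x}(V))$, which is trivial by (F1). Therefore
$$C_{G_x}(V)=Q_x,\qquad\ker\rho=Q.$$

**Step 3: the valency $n=|\Delta(y)|$.** Let $Y\le PGL_2(q)$ be the image of the linear part of $\rho(G_y)$. It acts faithfully on $\Delta(y)$, as a normal subgroup of $G_y^{\Delta(y)}$. Its point stabilizer $Y_x$ fixes $\ell_0$ and $\ell_\infty$. Since $T$ multiplies slopes by arbitrary nonzero cubes, $|Y_x|$ is divisible by the even number $(q-1)/\gcd(3,q-1)$.

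So $Y$ is a Frobenius group on $\Delta(y)$. By (F2) its kernel is elementary abelian. The order $n$ of the kernel is odd, and $n-1\ge(q-1)/3$.

If $p\mid n$, this forces $n=q$. Otherwise the kernel is cyclic with dihedral normalizer in $PGL_2(q)$. Then $|Y_x|=2$, so $q\in\{3,7\}$. As $q$ is prime, $Y$ itself is 2-transitive. Hence $n=3$ and $q=7$.

In both cases $G_{y'xy}$ acts by (4), and this action is transitive by (F3).

* Suppose $n=q$. The pairs for which $r/r'$ is a cube form an invariant set, so $q\not\equiv1\pmod3$. Hence $\Gamma=SL_2(q)J$ with $J=\Gamma\cap\Gamma L_1(q)$. The group $J$ is the stabilizer of $r=1$ in the diagonal subgroup. So $J$ is transitive on $k^*$.
* Suppose $(q,n)=(7,3)$. Rescale the first coordinate so that $\Delta(y)=\{\ell_0,\ell_{\pm1}\}$. The diagonal elements of $\Gamma$ satisfy $\lambda\mu^{-2}=\pm1$, which means $\lambda\mu=\pm1$. Those of determinant 1 are not transitive in (4). So $\Gamma=\{g\mid\det g=\pm1\}$.

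**Step 4: the group $F$.** The involution $i$ inverts $Z$, and $\langle i^{G_y}\rangle$ centralizes $Z(Q)/Z$.

If $(q,n)=(7,3)$, then $|G_y/Q|=36$. Coprime action gives $F=C_{Z(Q)}(\langle i^{G_y}\rangle)\trianglelefteq G_y$. So $F=1$ by (F1).

Let $n=q$, and identify $G_y/Q$ with $\rho(G_y)$. By Step 3, this group has a normal subgroup $E$, transitive on $\Delta(y)$, consisting of the maps $t_d:(v,c)\mapsto(v,c+2dv)$. It centralizes $Z$. It also centralizes $Z(Q)/Z$, because $E=[E,i]$. So there is a $G_{xy}$-equivariant homomorphism
$$F\to\operatorname{Hom}(E,Z),\qquad f\mapsto\varphi_f,\quad \varphi_f(d)=[f,t_d].$$
Its kernel is normal in $G_y$ and in $G_x=LG_{xy}$, so it is trivial.

Since $T$ centralizes $F$, we have $\varphi_f(\lambda^3d)=\lambda\varphi_f(d)$. Thus $\varphi_f(d)=d^{1/3}w$, where $w=\varphi_f(1)$. If $F\ne1$, then cubing is additive on $k$, so $p=3$. Identify $f$ with $w$. Equivariance then says that diagonal elements act on $F$ by (1). So $(J,F)$ is admissible. In particular,
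$$|G_x|\le q^3\,|\Gamma L_2(q)|. \tag{5}$$

**Step 5: uniqueness for $q>3$.** The elements $h(\mu^2,\mu,1)$ of $\Gamma$ form a cyclic group of even order greater than 2. For $q=7$ the order is 6. Otherwise this follows from (3), since $q-1>2a$ and the 2-part of $q-1$ exceeds that of $a$.

Lift this group isomorphically to $S_0\le C_{G_x}(i)$. Then $\rho(S_0)$ is the group of all scalars in $\rho(G_y)$, so $QS_0\trianglelefteq G_y$. A generator of $S_0$ acts on $\bar Q$ as $\mu$, and on $Z(Q)$ as $\mu^2\ne1$. So $C_Q(S_0)=1$. The Frattini argument gives
$$G_y=Q\rtimes D_2,\qquad G_{xy}=Q\rtimes D,\qquad\text{where } D_2=N_{G_y}(S_0),\ D=D_2\cap G_x.$$

The group $M=C_L(i)'$ is normal in $C_{G_x}(i)$. Hence $[T,S_0]\le M\cap Q_x=1$, and so $T\le D$. Then $[i,D]\le D\cap Q_x=1$, so $D$ normalizes $M$. Now $G_x=Q_xMD$ and
$$|MD|\le|M||D|/|T|=|G_x:Q_x|.$$
Thus $MD$ is a complement to $Q_x$. The group $D$ centralizes the involution $j\in S_0$, which induces $h(1,-1,1)$. So $D$ acts diagonally on $V$. We have now identified $(G_x,G_{xy},D)$ with $(G_1,B,D)$ of §3.1.

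The group $D_2$ acts faithfully on $Q$ and centralizes $j$. An automorphism of $Q$ commuting with $j$ is determined by its actions on $\bar Q$ and $Z(Q)$. Indeed, two with the same actions differ by a $j$-equivariant homomorphism $\bar Q\to Z(Q)$. This is trivial, since $j$ inverts $\bar Q$ and centralizes $Z(Q)$.

If $n=q$, Step 4 now shows that the element of $D_2$ corresponding to $t_d$ acts on $Q$ as $\tau_d$. If $q=7$, then $D_2$ is the group of order 36 in the definition of $\mathcal H$. In both cases the identification $G_{xy}=B$ extends to an isomorphism $G_y\cong G_2$.

**Step 6: isomorphisms.** Pairs $(J,F)$ that are conjugate under $\Gamma L_1(q)$ give isomorphic amalgams.

Conversely, an isomorphism $\mathcal A(q,J,F)\to\mathcal A(q,J',F')$ induces a semilinear map of $V$ fixing $Z$. After conjugating by elements of $B$ and $\Gamma L_1(q)$, we may assume this map is the identity. Then $J=J'$. The isomorphism preserves $\ell_0\cong V/Z$ and $\ell_\infty\cong Q/Q_x$, so it induces the identity on $\bar Q$. It therefore preserves the maps $\varphi_f$, and $F=F'$. With the list of admissible pairs, this proves Theorem A. ∎

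## 4. Proof of Theorem B

The argument is of Thompson–Wielandt type. By Step 1,
$$1\ne Z(Q_y)\le\hat G_y^{[3]}\le \hat G_x^{[2]}\cap\hat G_y^{[2]}.$$
Let $\{z,w\}=\{x,y\}$. We use the following observation.

$(*)$ *If $1\ne U\le X\le\hat G_z^{[1]}$ with $U\trianglelefteq\hat G_w$ and $X\trianglelefteq\hat G_z$, then $C_{\hat G_z}(X)\le\hat G_z^{[1]}$.*

Otherwise the centralizer is transitive on $\Delta(z)$, and $U$ contradicts (F1).

A component of $\hat G_{xy}$ either lies in $\hat G_z^{[1]}$ or centralizes it. By $(*)$ with $U=\hat G_w^{[2]}$, it lies in $\hat G_z^{[1]}$. So $\hat G_{xy}$, $\hat G_x^{[1]}$ and $\hat G_y^{[1]}$ have the same layer, which is trivial by (F1).

Hence $O_\ell(\hat G_y^{[3]})\ne1$ for some prime $\ell$. Apply $(*)$ with $U=O_\ell(\hat G_w^{[2]})$ and $X=O_\ell(\hat G_z^{[1]})$. The $\ell'$-part of the Fitting subgroup of $\hat G_{xy}$ centralizes $X$, so it lies in both kernels $\hat G_z^{[1]}$. It is then the $\ell'$-part of the Fitting subgroup of each, and so it is trivial by (F1). Thus $F^*(\hat G_z^{[1]})=X$ and $C_{\hat G_z}(X)\le X$. So $\hat G$ has local characteristic $\ell$.

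If it were not of pushing up type, $\ell$ would divide both $|\Delta(x)|-1$ and $|\Delta(y)|-1$. These numbers are coprime by Theorem A. So $\hat G$ is of pushing up type. The valencies show that the orientation $(x,y)$ and the value of $q$ are the same as for $G$.

The finite graphs of [1, Theorem 1.1] have $|G_x|=q^3|\Gamma L_2(q)|$. Applying (5) to $\hat G=\operatorname{Aut}\Delta$ gives $\hat G_x=G_x$. Since $G$ is transitive on the vertices of valency $q+1$, we get $\hat G=G$. ∎

## 5. Proof of Theorem C

We first exclude projective local actions of dimension at least 2. We then exclude the unwanted affine local actions by the amalgam method [6]. Lemma 2 uses an idea of Hall and Higman. Lemma 3 adapts a standard 2F-module argument, and Proposition 4 adapts Stellmacher's $qrc$-lemma; see [11, Chapters D and E].

### 5.1 The local actions

Assume $Q_x\not\le Q_y$ and $Q_y\not\le Q_x$. This hypothesis is symmetric in $x$ and $y$. For an edge $zw$ put $S_{zw}=O_p(G_{zw})$, and let $S=S_{xy}$. For $z\in\{x,y\}$ put
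$$P_z=S/Q_z,\qquad L_z=\langle S^{G_z}\rangle,\qquad \bar L_z=L_z/Q_z,\qquad E_z=O^p(L_z).$$
Notation is carried to other vertices by conjugation.

We have $Q_xQ_y\le S$ and $S\cap G_z^{[1]}=Q_z$. So $P_z$ is a nontrivial normal $p$-subgroup of a point stabilizer in $G_z^{\Delta(z)}$. Hence $p$ divides $|\Delta(z)|-1$, and $Q_z=O_p(G_z)$.

Since $[S,G_z^{[1]}]\le Q_z$, the group $\bar L_z$ is a central extension of $L_z^{\Delta(z)}$ by a $p'$-group. It is generated by $p$-elements. By (R3), $z$ has one of three types.

* **(L)** $\bar L_z$ is a nonsolvable rank one group or $Ree(3)'$. The group $P_z$ is a Sylow $p$-subgroup, semiregular away from its fixed point. The quotient $(L_z\cap G_{xy})/S$ is a cyclic $p'$-group.
* **(P)** $\bar L_z$ is a central quotient of $SL_n(q)$ with $n\ge3$, and $\Delta(z)$ is its projective space. The group $P_z$ consists of the transvections with a given centre.
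* **(A)** $G_z^{\Delta(z)}$ has a regular normal subgroup $N$ of order $r^n$, for a prime $r\ne p$. Here $\bar L_z=R\rtimes P_z$ with $R=[R,P_z]$. Coprime action gives $R/R'=N$. So $R'$ is an elementary abelian $r$-group, central in $\bar L_z$, and $(L_z\cap G_{xy})/S\cong R'$.

In each case $E_z$ is transitive on $\Delta(z)$ and acts nontrivially on $Q_z$.

A *$z$-module* is an elementary abelian $G_z$-invariant section of $Q_z$ centralized by $Q_z$. It is *noncentral* if $E_z$ acts nontrivially on it. We record two facts.

**(N1)** *If $X\trianglelefteq G_{xy}$, $X\le S$ and $X\not\le Q_z$, then $E_z\le\langle X^{G_z}\rangle$. In particular, $P_z$ is faithful on every noncentral $z$-module.*

Indeed, the normal closure covers the socle of $G_z^{\Delta(z)}$. The corresponding quotient of $\bar L_z$ is therefore nilpotent, and it is generated by $p$-elements.

**(N2)** *Let $zw$ be an edge. Let $1\ne U\trianglelefteq G_w$ be elementary abelian with $U\le Q_z$, and put $V=\langle U^{G_z}\rangle$. Then $V/[V,Q_z]$ is a noncentral $z$-module.*

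Otherwise $V=U[V,Q_z]$. Then $V=U$, contrary to (F1).

**Lemma 1.**

(a) *$E_y\cap G_x$ is transitive on $\Delta(x)\setminus y$.*

(b) *$G_x^{[1]}\cap G_y^{[1]}$ is a $p$-group.*

(c) *If $p=2$ and $y$ has type (A), then $S$ is transitive on $\Delta(x)\setminus y$.*

(d) *Type (P) does not occur.*

(e) *If $|\Delta(x)|-1$ is a power of $p$, then $S$ is transitive on $\Delta(x)\setminus y$. In particular $\bar L_x\not\cong Ree(3)'$ when $p=3$.*

*Proof.* Fix $x'\in\Delta(y)\setminus x$.

(a) Let $u\in\Delta(x')\setminus y$. The orbit $u^{E_y}$ meets $\Delta(x)\setminus y$ and is invariant under $G_{ux'yx}$. By (F3) it contains $\Delta(x)\setminus y$. As $\Delta$ is a tree, (a) follows.

(b) Call this group $K$. Since $[L_z,G_z^{[1]}]\le Q_z$, the group $L_z$ normalizes $O^p(KQ_z)=O^p(K)$ for $z=x,y$. Now apply (F1).

For $w\in\Delta(y)$, let $\Omega_w$ be the set of $S_{wy}$-orbits on $\Delta(w)\setminus y$. The group $G_y/Q_y$ acts on the union of these sets. By (F3), a $G_{xyx'}$-equivariant bijection $\Omega_x\to\Omega_{x'}$ can exist only if $|\Omega_x|=1$.

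(c) Let $w$ be the midpoint of $x$ and $x'$ in the affine space $\Delta(y)$. By (R4), $Z(S_{wy}/Q_y)$ has a unique involution, which acts as the point reflection in $w$. It interchanges $x$ and $x'$ and commutes with $G_{xyx'}/Q_y$. So it gives an equivariant bijection.

(d) Suppose $x$ has type (P). Then $\Omega_x$ is the set of lines of $\Delta(x)$ through $y$. On it, $G_{xy}$ induces a group between $PSL_{n-1}(q)$ and $P\Gamma L_{n-1}(q)$. The normal subgroup $H=L_y\cap G_x$ is transitive on $\Omega_x$ by (a).

We claim that $H^{\Omega_x}$ is abelian, and cyclic unless $y$ has type (A). Only the case where $y$ has type (P), say over $\mathbb F_{q'}$, needs proof. The $p$-group $S_{x'y}\cap G_x$ is normal in $G_{xyx'}$. The latter is transitive on $\Omega_x$, a set of size prime to $p$. So this $p$-group acts trivially on $\Omega_x$. Its $H$-conjugates generate $O^{p'}(H)$ modulo $S$, and $H/O^{p'}(H)$ is cyclic of order dividing $q'-1$. This proves the claim.

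It follows that $n=3$ and $q\le3$. If $q=3$, then $H^{\Omega_x}$ is the normal four-group of $PGL_2(3)$. So $y$ has type (A), and $H/S$ is abelian. But the image of $H/S$ in $G_{xy}/SG_x^{[1]}\cong GL_2(3)$ must be $Q_8$, a contradiction.

So $q=p=2$ and $|\Omega_x|=3$. By (c), $y$ does not have type (A). If $y$ had type (P), symmetry would give $q'=2$, and $H$ would be trivial on $\Omega_x$. So $y$ has type (L), and $P_y$ is regular on $\Delta(y)\setminus x$.

Consider the following normal subgroups of $G_{xyx'}/Q_y$:
$$I=(L_x\cap G_{xyx'})/Q_y,\qquad T=(L_y\cap G_{xyx'})/Q_y.$$
The group $I\cong \mathrm{Sym}(3)$ is faithful on $\Omega_x$, while $T$ is cyclic and transitive on $\Omega_x$. Hence $[I,T]=I'$ is the unique subgroup of order 3 in $T$. By symmetry between $x$ and $x'$, this subgroup is also nontrivial on $\Omega_{x'}$.

So $I$ acts as $\mathrm{Sym}(3)$ on both sets, and there is a unique $I$-equivariant bijection between them. By uniqueness it is $G_{xyx'}$-equivariant, a contradiction.

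(e) This follows from (a), because $(L_y\cap G_x)/S$ is a $p'$-group by (d). ∎

Call $z$ **good** if it has type (L), or type (A) with $|N|\le5$, or type (A) with $|N|=9$ and $P_z$ noncyclic. Otherwise call $z$ **bad**.

By Lemma 1(e), the good vertices of type (A) have the following groups $\bar L_z$.

| order of $N$ | $p$ | $\bar L_z$ |
|---|---|---|
| 3 | 2 | $SL_2(2)$ |
| 4 | 3 | $(P)SL_2(3)$ |
| 5 | 2 | $Sz(2)$ |
| 9 | 2 | $(P)SU_3(2)$ or $3^2{:}SD_{16}$ |

For $|N|=9$ we used that $P_z$ is $C_8$, $Q_8$ or $SD_{16}$. We also used that $R'\ne1$ forces $P_z\le SL_2(3)$, since $P_z$ centralizes $R'$.

If both vertices are good, Theorem C holds with $G_z^*=L_z$. The only adjustment is for $3^2{:}SD_{16}$, where we take the preimage of $3^2{:}Q_8$. It remains to exclude bad vertices.

### 5.2 Modules at affine vertices

Let $x$ have type (A), and let $e$ be the $p$-rank of $P_x$. Let $m$ be the minimum of $\dim_{\mathbb F_p}[W,s]$ over all noncentral $x$-modules $W$ and all $1\ne s\in P_x$.

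**Lemma 2.** *If $|N|>4$, then $m>e$. If $x$ is bad, the following hold.*

(a) *$m>2e$. Moreover $m>3e$, except possibly when $p=2$ and one of these holds: $|N|=7$ and $e=1$; $|N|=27$ and $e\le3$; $|N|=81$ and $e\le2$.*

(b) *If $p$ is odd, no nonidentity element of $P_x$ acts quadratically on a noncentral $x$-module.*

(c) *If $W$ is a noncentral $x$-module and $t\in Z(P_x)$ has order $p$, then $E_y\cap G_x$ does not centralize $[W,t]$.*

*Proof.* We first show that $|R'|\le r^2$. By Lemma 1(b), $L_x\cap G_y$ induces a normal subgroup $P_y\rtimes R'$ of $Y=G_{xy}^{\Delta(y)}$.

* If $y$ has type (L), then $Y/P_y$ is metacyclic.
* If $y$ has type (A) and $p$ is odd, then $P_y$ and $C_{R'}(P_y)$ are cyclic by (R4). So is $\operatorname{Aut}P_y$.
* If $y$ has type (A) and $p=2$, then $|\Delta(y)|-1$ is a power of 2 by Lemma 1(c), with $x$ and $y$ interchanged. So $|\Delta(y)|$ is a prime or 9, and $Y$ has cyclic Sylow $r$-subgroups.

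The bound follows in each case.

Suppose $R'\neq1$. Each of the at most $r+1$ hyperplanes $K$ of $R'$ defines a nonzero alternating form on $N$. Each radical has index at least $r^2$. So the union of the radicals is a proper $G_{xy}$-invariant subset of $N$, and by transitivity it is trivial. Thus every $R/K$ is extraspecial, and $n=2h$ is even.

For the bounds on $m$ and for (b), we may take $W$ to be a $G_x$-chief factor and $s$ to have order $p$. Extend scalars to $\bar{\mathbb F}_p$. There are two cases.

*Case 1: $R'$ centralizes $W$.* By transitivity, the characters of $N$ occurring in $W$ are exactly the nontrivial ones. As $s$ permutes the eigenspaces,
$$\dim[W,s]\ge(1-1/p)\,(|N|-|C_N(s)|). \tag{6}$$

*Case 2: $C_W(R')=0$.* Each $R\langle s\rangle$-composition factor $U$ of $W$ is irreducible for $R$, of dimension $d=r^h$. A transversal to $R'$ in $R$ gives a basis of $\operatorname{End}U$. Hence $U\otimes U^*$ is the permutation module of $\langle s\rangle$ on $N$.

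*The bounds for $p=2$.* In Case 1 we have $e\le n$ and $\dim[W,s]\ge(r^n-r^{n-1})/2$.

In Case 2 we have $P_x\le Sp_{2h}(r)$, so $e\le h$. If $s$ has $c$ Jordan blocks of size 1 on $U$, then $c^2=|C_N(s)|$. So $c\le r^{h-1}$. There are at least two factors $U$, since a nontrivial character of $R'$ is not defined over $\mathbb F_2$. Hence $\dim[W,s]\ge r^h-r^{h-1}$.

These inequalities give all the stated bounds, except for a bad vertex with $|N|=9$. There $P_x\cong C_8$, $R'=1$ and $s=-1$. So (6) gives $m\ge4>3e$.

*The bounds for odd $p$, and (b).* Let $|N|>4$, so that $|N|\ge7$. By (R4), $e=1$ and $C_N(s)=1$. In Case 1, $W$ is free over $\langle s\rangle$, so $s$ is not quadratic, and $\dim[W,s]\ge4$.

In Case 2, $U\otimes U^*$ has just one nonfree Jordan block, and hence so does $U$. Since $d>2$ and $p\mid d^2-1$, we have $d\ge4$. So $s$ is not quadratic, and $\dim[U,s]=d-\lceil d/p\rceil$. This is at least 4 for $d\ge7$, and at least 2 for $d=4,5$.

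For $d=4,5$ there are at least two factors $U$. If $d=5$, then $p=3$, and the central character is not defined over $\mathbb F_3$. If $d=4$, a single factor would make some hyperplane $K$ invariant under $G_x$. This contradicts transitivity, because $R/K\cong2^{1+4}$ has noncentral elements of both orders 2 and 4.

Thus $m\ge4$. This completes (a) and (b).

*Proof of (c).* Let $H=E_y\cap G_x$. It is transitive on $N\setminus1$ by Lemma 1(a). If $p$ is odd, the Sylow $p$-subgroup $H\cap S$ of $H$ therefore has nontrivial image in the cyclic group $P_x$. This image contains $t$, and (b) applies.

Let $p=2$, and suppose $H$ centralizes $[W,t]$. By (R4), $t$ inverts $N$ and commutes with the image of $H$ in $G_x/Q_x$. The set $I=\{u\in R\mid u^t=u^{-1}\}$ is a transversal to $R'$. It generates $R$, and $H$ is transitive on $I\setminus 1$. So every element of $I\setminus1$ acts nontrivially on $W$.

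In $\operatorname{End}W$ we have $g(1+t)=(1+t)g=1+t$ for $g\in H$. Therefore
$$(1+t)u(1+t)=(u+u^{-1})(1+t)$$
is independent of $u\in I\setminus1$.

The set $I$ contains an abelian subgroup $M$ of order greater than 3. This is clear if $r>3$ or $R$ is abelian. Otherwise $r=3$ and $n\ge4$, because $x$ is bad. Then $u\in I\setminus 1$ has centralizer of index at most $|R'|\le9$ in $R$. So $u$ commutes with an element of $I\setminus\langle u\rangle$.

Over $\bar{\mathbb F}_2$, take an $M$-eigenvector $v$ with character $\chi\ne1$. The vector $vt$ has character $\chi^{-1}$, so $v(1+t)\ne0$. Hence $\chi(u)+\chi(u)^{-1}$ is constant on $M\setminus1$. This forces $|M|=3$, a contradiction. ∎

By the first assertion of Lemma 2, **the conclusion of (R2) holds for noncentral $z$-modules at every vertex $z$.** We use (R2) in this form from now on.

**Lemma 3.** *Let $x$ have type (A). Let $A\trianglelefteq G_x$ and $Z\trianglelefteq G_y$ satisfy*
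$$A\le Q_x,\qquad A\not\le Q_y,\qquad [A,Q_x]\Phi(A)\le Z\le A\cap Q_y,\qquad [Q_y,E_y]\not\le Z.$$
*Let $x'\in\Delta(y)\setminus x$, and let $A^*\trianglelefteq G_{x'}$ be the corresponding conjugate of $A$. Put $B=A\cap Q_y$ and $B^*=A^*\cap Q_y$. Then $B^*\not\le Q_x$, and*
$$|A:B|\le|B:B\cap Q_{x'}|\le p^e.$$

*Proof.* The last inequality holds because $\Phi(B)\le Z\le Q_{x'}$.

Suppose $B^*\le Q_x$. By (F2), $B\le Q_w$ for all $w\in\Delta(y)$. So $\langle A^{G_y}\rangle$ centralizes $B/Z$. It also centralizes $Q_y/B$, since $[Q_y,A]\le B$. By (N1) we get $[Q_y,E_y]\le Z$, a contradiction.

Choose $t\in B^*\setminus Q_x$. The map $a\mapsto[t,a]$ induces a homomorphism $A\to B/(B\cap Q_{x'})$. It suffices to show that its kernel lies in $B$.

Suppose $a\notin B$ is in the kernel, and choose $a^*\in A^*\setminus B^*$. Put $C=(B\cap Q_{x'})(B^*\cap Q_x)\le Q_x$. The group $\langle A,A^*\rangle$ centralizes $C/Z$, and both $a$ and $a^*$ fix the coset $tC$.

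In $\Delta(y)$, the element $a$ fixes only $x$, and $a^*$ fixes only $x'$. (For type (A) this follows from (R4).) So the $\langle a,a^*\rangle$-orbit of $x'$ has size $1$ modulo $p$. It therefore contains a fixed point of $a$, namely $x$. Take $g\in\langle a,a^*\rangle$ with $x'^g=x$. Then $t\in t^gC\subseteq AC\le Q_x$, a contradiction. ∎

**Proposition 4.** *If $x$ is bad, then $E_x$ centralizes $W_x:=\Omega_1Z(Q_x)$.*

*Proof.* Suppose $W_x$ is noncentral. If $W_x\not\le Q_y$, apply Lemma 3 with $A=W_x$ and $Z=1$. An element of $B^*\setminus Q_x$ centralizes $B\cap Q_{x'}$, which has index at most $p^{2e}$ in $W_x$. This contradicts $m>2e$.

So $V=\langle W_x^{G_y}\rangle\le Q_y$. For $w\in\Delta(y)$, the group $W_w$ centralizes $W_x\cap Q_w$, which has index at most $p^e$ in $W_x$. Hence $W_w\le Q_x$, and $V$ is elementary abelian.

Let $A$ be an elementary abelian subgroup of $S$ of maximal order. For every elementary abelian $U\trianglelefteq S$, maximality gives
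$$|U:C_U(A)|\le|A:C_A(U)|. \tag{7}$$
Taking $U=W_x$ shows that $A\le Q_x$. By (F1), applied to the subgroup generated by all such $A$, we may choose $A\not\le Q_y$. Put $B=A\cap Q_y$ and $C=C_A(V)$. By (N1) and (N2), $C\le B$.

Set $B_0=B$. As long as $B_i\ne C$, choose $w\in\Delta(y)$ with $[W_w,B_i]\ne1$, and put $B_{i+1}=B_i\cap Q_w$. Then
$$|C_V(B_{i+1}):C_V(B_i)|\ge|W_w:C_{W_w}(B_i)|\ge p^m>|B_i:B_{i+1}|^2.$$
So $|V:C_V(A)|\ge|B:C|^2$, with strict inequality if $B\ne C$. By (7) it follows that $|B:C|<|A:B|$. Using (7) again,
$$|V:C_V(A)|<|A:B|^2.$$

By (R2), $V$ has at most one noncentral $G_y$-chief factor. By (N2), one occurs in $V/[V,Q_y]$. So $E_y$ centralizes $[V,Q_y]$, which contains $[W_x,Q_y]$. But $Q_yQ_x/Q_x$ contains an element of order $p$ in $Z(P_x)$. This contradicts Lemma 2(c). ∎

### 5.3 There is no bad vertex

Suppose $x$ is bad. By Proposition 4, $E_x$ centralizes $\Omega_1Z(S)$. By (F1), $C_{Q_y}(E_y)\cap\Omega_1Z(S)=1$, and so $C_{Q_y}(E_y)=1$. Proposition 4 then shows that $y$ is good.

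Let $Z_y$ be a minimal normal subgroup of $G_y$ contained in $Q_y$. It is a noncentral $y$-module. Put $V_x=\langle Z_y^{G_x}\rangle$.

Let $b$ be the least distance from $y$ to a vertex $z$ with $Z_y\not\le Q_z$. Such a vertex exists because $G$ is faithful. We may take the path to be
$$y=y_0,\quad x=y_1,\quad\dots,\quad y_b=z.$$

**Case $b=1$.** The group $Z_y$ acts quadratically on $Q_x$, so $p=2$ by Lemma 2(b). By (R4), $A=Z_y\cap Q_x$ has index 2 in $Z_y$.

As $A$ is $G_{xy}$-invariant, Frobenius reciprocity embeds $Z_y$ in the permutation module $\mathbb F_2^{\Delta(y)}$. This module is the direct sum of the constants and the even weight submodule. The latter is irreducible, since it is generated by its only nonzero $S$-fixed vector (Lemma 1(e)). So, as an $S$-module, $Z_y$ is the permutation module on $\Delta(y)\setminus x$.

Let $y'\in\Delta(x)\setminus y$, put $A^*=Z_{y'}\cap Q_x$, and let $c=|A^*Q_y/Q_y|$. If $c=1$, then by (F2) $V_x$ centralizes $A$, and also $Q_x/A$. By (N1), $E_x$ then centralizes $Q_x$, which is false. So $c\ge2$.

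By (F2), $|A:A\cap Q_{y'}|=c$. Hence
$$|Z_y:C_{Z_y}(A^*)|\le2c.$$
If $P_y\cong SD_{16}$, the left side is at least 8 for $c=2$ and at least 16 for $c=4$, which is impossible. So $P_y$ is regular on $\Delta(y)\setminus x$, and
$$|P_y|(1-1/c)\le1+\log_2c.$$
This gives $|P_y|\le4$. Now $Z_y$ centralizes $Q_x\cap Q_y$, which has index at most 4 in $Q_x$. So $m\le2$, contrary to Lemma 2(a).

**Case $b\ge3$ odd.** The groups $V_x\le Q_{y_{b-1}}$ and $V_z\le Q_{y_2}$ are elementary abelian and normalize each other. So each acts quadratically on the other. By (N2), $\bar V=V_z/[V_z,Q_z]$ is a noncentral $z$-module. Lemma 2(b) gives $p=2$.

The subgroups $U=V_z\cap Q_x$ and $A=Z_y\cap Q_z$ have index at most $2^e$ in $V_z$ and $Z_y$, respectively. We claim that
$$[Z_y,U]=[Z_y,u]\quad\text{for some }u\in U. \tag{8}$$

This is clear if $\tilde U=UQ_y/Q_y$ has order at most 2. Otherwise it suffices to find $u\in \tilde U$ and, over $\bar{\mathbb F}_2$, a $\tilde U$-decomposition $Z_y=W_0\oplus W_1$ with $W_0$ trivial and $W_1$ free over $\langle u\rangle$. Quadratic action then gives
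$$[Z_y,U]\le C_{W_1}(u)=[Z_y,u].$$

* If $y$ has type (A), then $\bar L_y\cong3^2{:}SD_{16}$. Take $u$ to be the central involution of $P_y$, which lies in $\tilde U$. It inverts $3^2$, so $Z_y$ is free over $\langle u\rangle$.
* If $y$ has type (L), then $\tilde U\le Z(P_y)$; take any $1\ne u\in\tilde U$. By the theorems of Clifford and Steinberg, $Z_y$ is a direct sum of tensor products of twists of basic modules. These have dimension 2 for $SL_2$, dimension 4 for $Sz$, and dimensions $3,3,8$ for $SU_3$. Those of even dimension are free over $\langle u\rangle$. Those of dimension 3 decompose as $1\oplus2$ in the required way. Such decompositions pass to tensor products and direct sums.

This proves (8).

The homomorphism $Z_y\to\bar V$ given by $a\mapsto[a,u]$ has $A$ in its kernel. By (8), the image of $[Z_y,U]$ in $\bar V$ therefore has order at most $2^e$. For $t\in Z_y\setminus Q_z$ we obtain
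$$|[\bar V,t]|\le|V_z:U|\,2^e\le2^{2e},$$
contrary to Lemma 2(a).

**Case $b$ even.** The groups $Z_y$ and $Z_z$ act nontrivially on each other. Apply (R2) at both ends of the path. It gives $\bar L_y\cong SL_2(q)$ for some $q$, with $Z_y$ natural and $S=Z_zQ_y$.

Put $Z_x=[Z_y,S]=C_{Z_y}(S)$, a group of order $q$. It lies in $\Omega_1Z(S)$, so it is normal in $G_x=E_xG_{xy}$. For $x'\in\Delta(y)\setminus x$ we have
$$Z_y=Z_x\times Z_{x'},\qquad C_{Z_{x'}}(Z_z)=1,\qquad[V_x,Q_x]\le Z_x. \tag{9}$$
Moreover, every path of length $b$ with $y_0$ conjugate to $y$ and $Z_{y_0}\not\le Q_{y_b}$ satisfies
$$Z_{y_1}=[Z_{y_0},Z_{y_b}]=Z_{y_{b-1}}. \tag{10}$$
For $b=4$, equation (10) contradicts the first part of (9) at the vertex $y_2$.

*Suppose $b\ge6$.* The group $U=\langle V_x^{G_y}\rangle\le Q_y$ is elementary abelian. It lies in $Q_{y_{b-2}}$. Otherwise (10) gives $Z_{x'}=Z_{y_{b-3}}\le Z_{y_{b-2}}$ for some $x'\in\Delta(y)\setminus x$. Then $Z_z$ centralizes $Z_{x'}$, contrary to (9).

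Put $w=y_{b-1}$. Then $[U\cap Q_w,Z_z]\le Z_w=Z_x\le Z_y$. By (F1), $V_x$ is not normal in $G_y$, so $E_y$ acts nontrivially on $U/Z_y$. Applying (R2) to a noncentral chief factor gives
$$q\le|U:U\cap Q_w|\le p^e.$$

Hence there are $x'\in\Delta(y)$ and $t\in V_{x'}\setminus Q_w$. Here $x'\ne x$, because $V_x\le Q_w$.

The elementary abelian group $V_w$ lies in $Q_x$. So $V_w\cap Q_y\cap Q_{x'}$ has index at most $qp^e$ in $V_w$. Its commutator with $t$ lies in
$$Z_{x'}\cap V_w\le C_{Z_{x'}}(Z_z)=1.$$
By (N2) we get $p^m\le qp^e\le p^{2e}$, contrary to Lemma 2(a).

*Suppose $b=2$.* Now $V_x\le Q_x$ and $S=V_xQ_y$. Also $V_x/Z_x$ is a noncentral $x$-module.

We first show that $[Q_y,E_y]\not\le Z_y$. Assume the contrary. Then $H=E_y\cap G_x$ centralizes $S/Q_x=Q_yQ_x/Q_x$. Let $S_0=S\cap E_y\in\mathrm{Syl}_p(E_y)$, and suppose $s,s^g\in S_0$ with $g\in E_y$.

If $s\in Q_y$, then $[s,g]\in Z_y\le Q_x$. Otherwise both $s$ and $s^g$ fix only $x$ in $\Delta(y)$. Then $g\in H$, and again $[s,g]\in Q_x$.

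Since $E_y=O^p(E_y)$, the focal subgroup theorem gives $S_0\le Q_x$. So $H$ induces a $p'$-group on $\Delta(x)$. This contradicts Lemma 1(a), because $p$ divides $|\Delta(x)|-1$.

We may therefore apply Lemma 3 with $A=V_x$ and $Z=Z_y$. It gives $q=|A:B|\le p^e$ and an element $t\in B^*\setminus Q_x$. By (9), $[B\cap Q_{x'},t]\le Z_{x'}$. Hence
$$p^m\le|[V_x/Z_x,t]|\le|A:B\cap Q_{x'}|\,|Z_{x'}|\le q^2p^e\le p^{3e}.$$

By Lemma 2(a), $p=2$ and one of the following holds:

* $|N|=7$ and $q=2$;
* $|N|=27$ and $q\le8$;
* $|N|=81$ and $q\le4$.

By Lemma 1(a), the odd part of $|N|-1$ divides $|(L_y\cap G_x):S|=q-1$. But these odd parts are 3, 13 and 5, respectively. This contradiction shows that there is no bad vertex, and proves Theorem C. ∎

## References

1. J. van Bon, *A new family of locally 5-arc transitive graphs of pushing up type with respect to the prime 3*, arXiv preprint, April 2024.
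2. J. van Bon, *On locally $s$-arc transitive graphs that are not of local characteristic $p$*, J. Algebra (2019).
3. J. van Bon and C. Parker, *Vertex stabilizers of locally $s$-arc transitive graphs of pushing up type*, J. Algebraic Combin. (2024).
4. J. van Bon and B. Stellmacher, *Locally $s$-transitive graphs*, J. Algebra 441 (2015), 243–293.
5. M. van Beek, *Rank 2 amalgams and fusion systems*, arXiv:2210.01013.
6. A. Delgado and B. Stellmacher, *Weak $(B,N)$-pairs of rank 2*, in *Groups and Graphs: New Results and Methods*, Birkhäuser, 1985.
7. P. J. Cameron, *Permutation Groups*, Cambridge University Press, 1999, Tables 7.3 and 7.4.
8. I. M. Isaacs and D. S. Passman, *Half-transitive automorphism groups*, Canad. J. Math. 18 (1966), 1243–1250.
9. U. Meierfrankenfeld and B. Stellmacher, *The general FF-module theorem*, J. Algebra 351 (2012), 1–63.
10. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.
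11. M. Aschbacher and S. D. Smith, *The Classification of Quasithin Groups I*, AMS, 2004.
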